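\documentclass[reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cc}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\TO}{\widetilde{\mathfrak{T}}}
\newcommand{\dd}{\,\mathrm{d}}
\numberwithin{equation}{section}

\begin{document}

\title[Approximations of arbitrary type]{Entire approximations of arbitrary exponential type for truncated and odd functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best $L^1(\R)$-approximation and the extremal one-sided approximations, of every exponential type, for the truncated and odd functions with shifted exponential subordination. Apart from the truncated majorant, the solution of Carneiro and Littmann requires the type to be large. In the remaining range the interpolation nodes move: they form a translated lattice for truncated functions, and they need not be equally spaced for odd functions. These results come from one theorem, valid for de Branges weights, on piecewise Laplace transforms with at most $k$ changes of sign. The optimal nodes are then governed by a Blaschke product of degree at most $k/2$, and this bound is sharp.
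\end{abstract}

\maketitle

\section{Introduction}

Given a real function $f$ and $\sigma>0$, we look for the entire function $K$ of exponential type at most $\sigma$ that is closest to $f$ in $L^1(\R)$. The condition on the type means that
\[
\limsup_{|z|\to\infty}|z|^{-1}\log|K(z)|\le\sigma .
\]
In the two-sided problem there is no further constraint. In the one-sided problems $K$ must lie below $f$ (a minorant) or above $f$ (a majorant).

\smallskip

The two-sided problem was studied by Krein \cite{K} and Sz.-Nagy \cite{Na}, and the one-sided problems by Beurling and Selberg (see \cite{V}). Graham and Vaaler \cite{GV} treated exponentials and their superpositions, and Carneiro and Vaaler \cite{CV2,CV3} enlarged the class of even functions by subtracting a constant from each exponential. The truncated and odd counterparts are
\begin{equation}\label{defT}
\TT(x)=\begin{cases}\displaystyle b+\int_0^\infty\big(e^{-\lambda x}-e^{-\lambda}\big)\dd\nu(\lambda)&\text{if }x>0,\\ 0&\text{if }x<0,\end{cases}
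\qquad \TO(x)=\TT(x)-\TT(-x),
\end{equation}
where $b\in\R$ and $\nu\neq0$ is a nonnegative Borel measure on $(0,\infty)$ with
\begin{equation}\label{nu}
\int_0^\infty\frac{\lambda}{1+\lambda^2}\dd\nu(\lambda)<\infty .
\end{equation}
For $b=0$, Carneiro and Littmann \cite[Theorems 3 and 4]{CL} found the best approximation of type $\pi\delta$ and the extremal minorant of type $2\pi\delta$ of $\TT$ when $\delta\ge1$, and the extremal majorant for all $\delta$. For $\TO$ their three solutions all need $\delta\ge1$. For a single exponential $e^{-\lambda x}-c$ the restriction reads $c\le e^{-\lambda/\delta}$. The case $c=0$ has recently been applied to sums of arithmetic functions by Chirre and Helfgott \cite{CH}.

\smallskip

Later work, building on Holt and Vaaler \cite{HV}, replaced Lebesgue measure by de Branges weights $|E(x)|^{-2}\dd x$. Even functions were treated in \cite{CL2}. Carneiro and Gon\c{c}alves \cite{CG} solved the one-sided problems for the truncated and odd versions of $x\int e^{-\lambda x}m(\lambda)\dd\lambda$ with $0\le m\le1$. These are nonnegative for $x>0$, whereas $\TT$ changes sign when $b=0$. Littmann and Spanier \cite{LS} solved the weighted two-sided problem for the unshifted truncated exponential and several other special functions. As far as we know, the range left out in \cite{CL} has remained open.

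\smallskip

In this paper we solve the three problems for $\TT$ and $\TO$, for every $\delta>0$ and every $b\in\R$. The nodes $\delta^{-1}\Z$ of \cite{CL} are not optimal in general, so the main task is to locate the right ones. We do this for de Branges weights and for a much larger class of functions, with no symmetry assumed. We maximize a dual functional over the node systems attached to $EP$, where $P$ is a polynomial of bounded degree. A zero count shows that a maximizer has small degree. One can therefore perturb it by inserting a zero next to any real point $x$, and this yields the required inequality at $x$.

\smallskip

Several tools are borrowed. Interpolation at the zeros of Laguerre--P\'olya functions comes from \cite{HV,L3}, and our contour integrals are variants of those in \cite{CL,CV2,CV3}. Translated lattices and variation diminishing kernels were used by Littmann \cite{L1,L2} for $x_+^n$ and $x_+^ne^{-\lambda x}$. The signatures $\sgn(AB)$ below and their orthogonality are from \cite{LS}. For Lebesgue measure all signatures were parametrized by Logan \cite{Lo}; see also Peherstorfer \cite{P} for the periodic case. The discrete measures below are those of de Branges \cite{B}, and the device of modifying $E$ to gain a node appears, for characteristic functions of intervals, in \cite{CCLM,L4}.

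\section{Results}

\subsection{The interpolation formula}
For an integer $k\ge0$, let $\cc_k$ be the class of functions $f$, other than polynomials, with the following properties.
\begin{itemize}
\item[(a)] $f$ is analytic on $\C\setminus i\R$, real on $\R\setminus\{0\}$, and of polynomial growth on $|\Re z|\ge\eta$ for each $\eta>0$.
\item[(b)] There are a real polynomial $p\ne0$ of degree at most $k$ with only real zeros, and nonnegative measures $\rho_+$ on $[0,\infty)$ and $\rho_-$ on $(-\infty,0]$, such that, with $\partial=\mathrm d/\mathrm dz$,
\begin{equation}\label{class}
p(-\partial)f(z)=\pm\int e^{-\lambda z}\dd\rho_\pm(\lambda)\qquad\text{for }\pm\Re z>0 .
\end{equation}
\end{itemize}
The class is invariant under dilation, reflection and $f\mapsto-f$. Taking $p(\lambda)=\lambda$ and $p(\lambda)=\lambda^2$ shows that $\TT\in\cc_1$ and $\TO\in\cc_2$. The limits $f(0\pm)$ exist in $[-\infty,\infty]$ (see Section \ref{S3}), and we set
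\[
f(0)=\min\{f(0+),f(0-)\}.
\]
Inequalities between functions are understood on $\R\setminus\{0\}$.

We write $\int_{(c)}$ for integration upwards along $\Re w=c$. For a meromorphic function $r$ that decays exponentially in vertical strips and has at most a simple pole at the origin, put
\begin{equation}\label{defLambda}
\Lambda(r)=f(0)\Res_0r+\frac1{2\pi i}\Big(\int_{(-\eta)}-\int_{(\eta)}\Big)f(w)\,r(w)\dd w .
\end{equation}
Here $\eta>0$ is so small that $r$ has no nonzero pole in $|\Re w|\le\eta$, and the first term is omitted if $r$ is regular at $0$. Formally, $\Lambda(r)$ is the sum of the residues of $fr$.

For an entire function $F$, let $\iota=1$ if $F(0)=0$ and $\iota=0$ otherwise, and let $F^\circ(z)=F(z)/z^\iota$. All our extremal functions have the form
\begin{equation}\label{defG}
\G(f,F;z)=f(z)-F^\circ(z)\,\Lambda\Big(w\mapsto\frac{1}{(w-z)F^\circ(w)}\Big).
\end{equation}
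We shall see that this extends to an entire function. It is a regularized form of the interpolation series for $f$ at the zeros of $F$.

\subsection{Truncated functions}
Fix $\delta>0$, $b\in\R$ and $\nu$ as in \eqref{nu}, and put $\TT_\delta(x)=\TT(x/\delta)$ and $\TO_\delta(x)=\TO(x/\delta)$. For a function $\phi$ of $\lambda$, extended to $\lambda=0$ by continuity, we write
\[
\langle\phi\rangle=b\,\phi(0)+\int_0^\infty\big\{\phi(\lambda/\delta)-e^{-\lambda}\phi(0)\big\}\dd\nu(\lambda).
\]
Thus $\TT_\delta(x)=\langle e^{-\lambda x}\rangle$ for $x>0$. For $0\le\alpha\le1$ define
\[
\Psi_1(\alpha)=\Big\langle\frac1\lambda-\frac{2e^{-\alpha\lambda}}{\lambda(1+e^{-\lambda})}\Big\rangle,\qquad
\Psi_2(\alpha)=\Big\langle\frac1\lambda-\frac{e^{-\alpha\lambda}}{1-e^{-\lambda}}\Big\rangle .
\]
These functions are strictly concave. They are finite, except that $\Psi_2(0)=-\infty$ when $\TT(0+)=\infty$. Let $\alpha_j\in[0,1]$ be the point where $\Psi_j$ is largest.

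\begin{theorem}[Truncated functions]\label{T1}
Let $\delta>0$ and $b\in\R$.

\smallskip
\noindent{\rm (i) (Two-sided)} If $K$ is entire of exponential type at most $\pi\delta$, then
\[
\int_{-\infty}^\infty|\TT(x)-K(x)|\dd x\ge\frac{\Psi_1(\alpha_1)}{\delta},
\]
with equality if and only if $K(z)=\G(\TT_\delta,F;\delta z)$, where $F(z)=\sin\pi(z-\alpha_1)$.

\smallskip
\noindent{\rm (ii) (Minorant)} Let $F(z)=\sin^2\pi(z-\alpha_2)$. Then $\G(\TT_\delta,F;\delta x)\le\TT(x)$. If $L\le\TT$ is entire of exponential type at most $2\pi\delta$, then
\[
\int_{-\infty}^\infty\{\TT(x)-L(x)\}\dd x\ge\frac{\Psi_2(\alpha_2)}{\delta},
\]
with equality if and only if $L(z)=\G(\TT_\delta,F;\delta z)$.

\smallskip
\noindent{\rm (iii) (Majorant)} Let $\TT(0+)<\infty$ and $F(z)=\sin^2\pi z$. The unique extremal majorant of type at most $2\pi\delta$ is $-\G(-\TT_\delta,F;\delta z)$, and its error is $-\delta^{-1}\min\{\Psi_2(0),\Psi_2(1)\}$.
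\end{theorem}

Part (iii) is essentially in \cite{CL} and is included for completeness.

\smallskip

\noindent{\it Remark 1.} By concavity, $\alpha_j=1$ exactly when $\Psi_j'(1)\ge0$. Hence
\[
\alpha_1=1\iff\Big\langle\frac2{e^\lambda+1}\Big\rangle\ge0,\qquad
\alpha_2=1\iff\Big\langle\frac\lambda{e^\lambda-1}\Big\rangle\ge0 .
\]
Let $b=0$. Both conditions hold if $\delta\ge1$, which recovers the results of \cite{CL}. For every $\delta<1$ they fail when $\nu$ is a point mass far from the origin, and for every $\nu$ they fail when $\delta$ is small.

\subsection{Odd functions}
For $0<a<\infty$ let
\begin{gather*}
\omega_a(y)=\frac{y}{(a^2+y^2)\sinh\pi y+2ay\cosh\pi y},\qquad
\vartheta_a(\lambda)=\frac{\int_0^\infty\omega_a(y)\cos\lambda y\dd y}{\int_0^\infty\omega_a(y)\dd y},\\
\chi_a(\lambda)=\frac8\pi\int_0^\infty\artanh\Big(\frac{a-y}{a+y}\,e^{-\pi y}\Big)\cos\lambda y\dd y .
\end{gather*}
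The limits as $a\to\infty$ are $\vartheta_\infty(\lambda)=\sech^2(\lambda/2)$ and $\chi_\infty(\lambda)=(2/\lambda)\tanh(\lambda/2)$.

\begin{theorem}[Odd functions, two-sided approximation]\label{T2}
Let $\delta>0$ and $b\in\R$. The function $J(a)=\langle\vartheta_a\rangle$ is continuous and strictly decreasing on $(0,\infty]$, and $J(0+)=\TT(0+)$. If $J(\infty)<0<\TT(0+)$, let $a$ be the zero of $J$ and let
\[
F(z)=(a^2-z^2)\sin\pi z+2az\cos\pi z .
\]
Otherwise let $a=\infty$ and $F(z)=\sin\pi z$. If $K$ is entire of exponential type at most $\pi\delta$, then
\[
\int_{-\infty}^\infty\big|\TO(x)-K(x)\big|\dd x\ge\frac{|\langle\chi_a\rangle|}{\delta},
\]
with equality if and only if $K(z)=\G(\TO_\delta,F;\delta z)$.
\end{theorem}

One-sided approximations of $\TO$ can exist only if $\TT(0+)<\infty$. In that case, for $u\in\R$ and $v>0$, let $B_{u,v}(z)=(1-uz)\sin\pi z+vz\cos\pi z$ and
\[
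\Omega(u,v)=-\lim_{\epsilon\to0+}\sum_{B_{u,v}(\xi)=0}\TO_\delta(\xi)\,e^{-\epsilon|\xi|}\Big(1+\frac{v/\pi}{(1-u\xi)^2+v^2\xi^2}\Big)^{-1}.
\]
By our convention, $\TO_\delta(0)=-|\TT(0+)|$.

\begin{theorem}[Odd functions, one-sided approximations]\label{T3}
Let $\delta>0$, $b\in\R$ and $\TT(0+)<\infty$. The function $\Omega$ has at most one critical point. If $(u,v)$ is a critical point, let $F=B_{u,v}^2$ and $\Delta=\Omega(u,v)$. If there is none, let $\Delta$ be the maximum of $\Psi_2(\alpha)-\Psi_2(1-\alpha)$ on $[0,1]$, and let $F(z)=\sin^2\pi(z-\alpha)$ for a maximizing $\alpha$.

Then $\G(\TO_\delta,F;\delta x)\le\TO(x)$. If $L\le\TO$ is entire of exponential type at most $2\pi\delta$, then
\[
\int_{-\infty}^\infty\big\{\TO(x)-L(x)\big\}\dd x\ge\frac\Delta\delta,
\]
with equality if and only if $L(z)=\G(\TO_\delta,F;\delta z)$. The unique extremal majorant is $-\G(\TO_\delta,F;-\delta z)$.

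There is no critical point if $\TT(0+)\le0$. For every $\nu$ and $\delta$ there is one for all $b$ in some nonempty open interval.
\end{theorem}

\subsection{General functions and weights}
Write $E^*(z)=\overline{E(\bar z)}$ and $\C^+=\{\Im z>0\}$. Let $E$ be an entire function of exponential type $\tau>0$, without real zeros, which satisfies $|E^*|<|E|$ in $\C^+$ and has bounded type there (that is, it is a quotient of bounded analytic functions). The choice $E(z)=e^{-i\tau z}$ gives Lebesgue measure.

Let $\PP$ be the set of complex polynomials with no zeros in $\Im z\ge0$. For $P\in\PP$ write $EP=A_P-iB_P$ with $A_P$ and $B_P$ real entire, and put $S_P=(EP)^*/(EP)$. Then $|S_P|<1$ in $\C^+$, and $S_P=e^{2i\varphi_P}$ on $\R$ with $\varphi_P'>0$. We use the index $j=1$ for the two-sided problem and $j=2$ for the minorant problem, and define
\[
\begin{array}{llll}
j=1:&F_P=A_PB_P,&\kappa(s)=\dfrac{2}{\pi i}\artanh s,&\mu_P=0,\\[2ex]
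j=2:&F_P=B_P^2,&\kappa(s)=\dfrac{s}{s-1},&\mu_P=\displaystyle\sum_{B_P(\xi)=0}\frac{\pi\,\boldsymbol\delta_\xi}{\varphi_P'(\xi)|E(\xi)|^2},
\end{array}
\]
where $\boldsymbol\delta_\xi$ is the unit mass at $\xi$. In both cases let
\[
\mathrm d\sigma_P=\sgn F_P(x)\,|E(x)|^{-2}\dd x-\mathrm d\mu_P,\qquad H_P=\frac{\kappa(S_P)}{EE^*}.
\]
The dual functional is
\begin{equation}\label{defPhi}
\Phi(P)=\int_{-\eta}^{\eta}f\dd\sigma_P+2\Re\Big(\int_\eta^{\eta+i\infty}-\int_{-\eta}^{-\eta+i\infty}\Big)f(z)H_P(z)\dd z,
\end{equation}
where $\eta>0$ and $F_P(\pm\eta)\ne0$. It does not depend on $\eta$. It is a regularized value of $\int f\dd\sigma_P$, and for Lebesgue measure it is the Abel mean \eqref{Abel}.

\begin{theorem}[General solution]\label{T4}
Let $f\in\cc_k$ be integrable on $(-1,1)$. If $j=2$, assume that $f(0)>-\infty$.

\smallskip
\noindent{\rm (i)} The functional $\Phi$ attains its maximum on $\PP$. The maximizer $P$ is unique up to a real factor, and
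\begin{equation}\label{degree}
\deg P\le k/2,\qquad\text{with }F_P(0)=0\text{ if }\deg P=k/2 .
\end{equation}

\noindent{\rm (ii)} The function $G=\G(f,F_P;\cdot)$ is entire of exponential type at most $2\tau$, and $F_P\,(f-G)\ge0$. If $K$ is entire of exponential type at most $2\tau$, with $K\le f$ in the case $j=2$, then
\begin{equation}\label{main}
\int_{-\infty}^\infty|f(x)-K(x)|\,|E(x)|^{-2}\dd x\ge\Phi(P),
\end{equation}
with equality if and only if $K=G$.

\smallskip
\noindent{\rm (iii)} Every $P\in\PP$ satisfying \eqref{degree} is the maximizer for some bounded $f\in\cc_k$.
\end{theorem}

\noindent{\it Remark 2.} The two assumptions at the origin are necessary for a competitor with finite error to exist. Majorants are obtained by applying the theorem to $-f$. The cases $k=1,2$ solve the weighted problems for $\TT$ and $\TO$. The theorem does not contain the results of \cite{CG}, where the measure may change sign infinitely often and $E$ may have real zeros.

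\subsection{Examples}
Let $\TT(x)=e^{-\lambda x}-c$ for $x>0$, and take $\delta=1$ by scaling. Then $\langle\phi\rangle=\phi(\lambda)-c\,\phi(0)$. If $c\le0$ we have $\alpha_1=\alpha_2=1$. If $c>0$, then $\alpha_1$ and $\alpha_2$ are the points of $[0,1]$ nearest to
\[
\frac1\lambda\log\frac{2}{c(1+e^{-\lambda})}\qquad\text{and}\qquad\frac1\lambda\log\frac{\lambda}{c(1-e^{-\lambda})},
\]
respectively. The best approximation of the odd function has unequally spaced nodes exactly when $\sech^2(\lambda/2)<c<1$.

For $b=0$ and $\mathrm d\nu=\mathrm d\lambda/\lambda$ we get the truncation of $-\log x$. The formulas of Gauss for $\Gamma'/\Gamma$ and of Raabe for $\int_0^1\log\Gamma$, together with $\int_0^1\Psi_2=0$, give
\[
\Psi_2(\alpha)=\tfrac12\log2\pi-\log\Gamma(\alpha)+\big(\alpha-\tfrac12\big)\log\delta .
\]
So the nodes $\delta^{-1}\Z$ give the extremal minorant exactly when $\delta\ge e^{-\gamma}$, where $\gamma$ is Euler's constant. For smaller $\delta$ the shift is determined by $(\Gamma'/\Gamma)(\alpha_2)=\log\delta$. In the two-sided problem the threshold is $\delta=2/\pi$, and below it $\alpha_1$ solves $2\,\Gamma(\frac{\alpha+1}2)^2=\delta\,\Gamma(\frac\alpha2)^2$.

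Theorem \ref{T4} also applies to every nonpolynomial function equal to $c_\pm|x|^{s_\pm}$ for $\pm x>0$, with $c_\pm\in\R$ and $s_\pm>-1$. Here one takes $p(\lambda)=\pm\lambda^k$, with $k>\max s_\pm$ of suitable parity.

\section{Interpolation via contour integration}\label{S3}

Let $f\in\cc_k$. By \eqref{class}, on each half-line $p(-\partial)f'$ either has no zeros or vanishes identically. In the first case $f'$ has at most $k$ zeros there, by Rolle's theorem. In the second case $f$ is an exponential polynomial there. Hence the limits $f(0\pm)$ exist.

We call a real entire function $D$ \emph{admissible} if it has exponential type, only real zeros and at most a simple zero at the origin, and if for some $\epsilon>0$ we have $|D(x+iy)|\ge e^{\epsilon|y|}$ for large $|y|$ in every vertical strip. By Hadamard's theorem, $D$ then belongs to the Laguerre--P\'olya class and has infinitely many zeros.

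Throughout this section $D$ is admissible. If $D(0)=0$ we assume that $f(0)$ is finite. We use only that $f(0)$ is one of the limits $f(0\pm)$, not that it is the smaller one. Put
\[
R(z)=\Lambda\Big(w\mapsto\frac1{(w-z)D(w)}\Big),\qquad G(z)=f(z)-D(z)R(z)\qquad(\Re z\ne0).
\]
For $n\ge0$ we consider the following condition, which is empty when $n=0$:
\begin{equation}\label{moments}
\Lambda(Q/D)=0\quad\text{for all real polynomials $Q$ of degree less than }n .
\end{equation}

\begin{lemma}\label{L5}
The function $G$ extends to a real entire function whose exponential type is at most that of $D$, and $G=f$ at every zero of $D$. If \eqref{moments} holds and $\eta>0$ is small, then for $|z|\ge1$
\begin{equation}\label{decay}
\begin{aligned}
|f(z)-G(z)|&\le C|D(z)|\,|z|^{-n-1}&&\text{if }|\Re z|\ge\eta,\\
|G(z)|&\le C|D(z)|\,|z|^{-n-1}&&\text{if }|\Re z|\le\eta .
\end{aligned}
\end{equation}
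Moreover $R(x)=-\Lambda(w^n/D)\,x^{-n-1}+O(|x|^{-n-2})$ as $x\to\pm\infty$.
\end{lemma}

\begin{proof}
Choose $\eta$ so that $D$ has no zeros in $0<|x|\le2\eta$. For $0<c\le2\eta$, let $R_c(z)$ be the right-hand side of \eqref{defLambda} for $r(w)=1/((w-z)D(w))$, taken along the lines $\Re w=\pm c$. For $|\Re z|>c$ we have $R=R_c$. For $0<|\Re z|<c$ the residue theorem gives $R=f/D+R_c$. Hence
\[
G=f-DR_{\eta/2}\quad\text{for }|\Re z|>\eta/2,\qquad G=-DR_{2\eta}\quad\text{for }|\Re z|<2\eta .
\]
The second expression is analytic in its whole strip. Indeed, the only possible singular term of $R_{2\eta}$ is $-f(0)/(zD'(0))$, which occurs when $D(0)=0$, and then $G(0)=f(0)$. So $G$ is entire and interpolates $f$.

Now insert the identity
\[
\frac1{w-z}=-\sum_{i=0}^{m-1}\frac{w^i}{z^{i+1}}+\frac{w^m}{z^m(w-z)}
\]
into $R_c$. When $z$ is at distance at least $\eta/2$ from the two lines, we have $|z/(w-z)|\le1+2|w|/\eta$ on them, so
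\[
R_c(z)=-\sum_{i=0}^{m-1}\Lambda(w^i/D)\,z^{-i-1}+O(|z|^{-m-1}).
\]
The choice $m=0$ gives the bound on the type. The choices $m=n$ and $m=n+1$ give the remaining assertions.
\end{proof}

For a function $r$ that is analytic and exponentially decaying in a given vertical strip, we write
\[
\widehat r(\lambda)=\frac1{2\pi i}\int_{(c)}e^{-\lambda w}r(w)\dd w\qquad(\lambda\in\R),
\]
with $c$ in the strip. This function is real analytic. We need the following theorem of Schoenberg \cite{S} (see also \cite[Chapter IV]{HW}). If $D$ is a Laguerre--P\'olya function with infinitely many zeros and $D(0)\ne0$, then convolution with $\widehat{1/D}$, taken with $c=0$, does not increase the number of sign changes of a bounded continuous function. The next lemma is a form of this classical fact that counts multiplicities.

\begin{lemma}\label{L6}
Let $Q\ne0$ be a real polynomial of degree $m$. For any vertical strip free of zeros of $D$, the function $\widehat{Q/D}$ has at most $m$ real zeros, counted with multiplicity.
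\end{lemma}

\begin{proof}
A translation in $w$ multiplies the transform by an exponential, so we may take $c=0$. The function $g=\widehat{Q/D}$ is real valued, is not identically zero, and tends to $0$ at $\pm\infty$. If $\xi$ is a zero of $D$, replacing $D$ by $D/(w-\xi)$ replaces $g$ by $g_1=-e^{-\xi\lambda}(e^{\xi\lambda}g)'$.

Suppose that $g$ vanishes at $s$ distinct points to orders at least $m_1,\dots,m_s\ge1$, where $\sum m_i=m+1$. Then $g_1$ vanishes there to orders at least $m_i-1$. Since $e^{\xi\lambda}g$ tends to $0$ at one end of the line, Rolle's theorem shows that $g_1$ also changes sign inside $s$ of the complementary intervals. Counting each new point once, we again have $m+1$ zeros. After $\max m_i$ such steps we reach a Laguerre--P\'olya function $D_1$ for which $\widehat{Q/D_1}$ has $m+1$ sign changes.

On the other hand, let $\gamma_\epsilon$ be a Gaussian approximate identity. Then $\widehat{Q/D_1}$ is the pointwise limit of $\widehat{1/D_1}*Q(-\partial)\gamma_\epsilon$. The function $Q(-\partial)\gamma_\epsilon$ is a polynomial of degree $m$ times a Gaussian. By Schoenberg's theorem these convolutions have at most $m$ sign changes, and so does their limit. This is a contradiction.
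\end{proof}

\begin{proposition}\label{P7}
If \eqref{moments} holds, then $n\le k$.
\end{proposition}

\begin{proof}
We may assume that $\deg p=k$. If $D(0)=0$ we may also assume, by reflection, that $f(0)=f(0+)$. For a small $\eta$ we take transforms in the strip $|\Re w|<2\eta$ if $D(0)\neq0$, and in the strip $-2\eta<\Re w<0$ if $D(0)=0$.

Consider the $k$ linear forms $Q\mapsto(\widehat{Q/D})^{(i)}(\lambda_l)$, where $\lambda_l$ is a zero of $p$ and $i$ is less than its multiplicity. By Lemma \ref{L6} they are linearly independent on the polynomials of degree less than $k$. So there is a real $Q$ of degree $k$ on which they all vanish. Put $r=Q/D$. By Lemma \ref{L6} again, $\widehat r/p$ has no real zeros, and we may assume that it is positive.

If $\widehat r(\lambda_l)=0$, the function
\[
r_1(z)=e^{\lambda_lz}\int_{\Re z-i\infty}^ze^{-\lambda_lw}r(w)\dd w
\]
is analytic in the strip and decays exponentially in both vertical directions. It satisfies $r=(\partial-\lambda_l)r_1$ and $\widehat r=(\lambda-\lambda_l)\widehat r_1$. Repeating this, we get $r=p(\partial)r_k$ with $\widehat r_k=\widehat r/p>0$. Integration by parts, \eqref{class} and Fubini's theorem give
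\[
\frac1{2\pi i}\int_{(-\eta)}fr\dd w=\frac1{2\pi i}\int_{(-\eta)}\big(p(-\partial)f\big)\,r_k\dd w=-\int\widehat r_k\dd\rho_- .
\]
If $D(0)\ne0$, the same computation on $\Re w=\eta$ gives $\int\widehat r_k\dd\rho_+$. If $D(0)=0$, we apply it to $f(w+\epsilon)$ on $\Re w=-\epsilon/2$ and then move the line, obtaining
\[
\frac1{2\pi i}\int_{(\eta)}f(w+\epsilon)r(w)\dd w-f(\epsilon)\Res_0r=\int e^{-\epsilon\lambda}\,\widehat r_k(\lambda)\dd\rho_+(\lambda).
\]
We let $\epsilon\to0+$, using monotone convergence on the right. In both cases
\[
\Lambda(r)=-\int\widehat r_k\dd(\rho_++\rho_-).
\]

Suppose now that $n>k$. Then $\Lambda(r)=0$, so $\rho_+=\rho_-=0$. Thus $f$ agrees on $\pm\Re z>0$ with entire solutions $f_\pm$ of $p(-\partial)f_\pm=0$. Write $f_--f_+=\sum c_{l,i}(-w)^ie^{-\lambda_lw}$. For every real $Q$ of degree less than $k$,
\[
0=\Lambda(Q/D)=\frac1{2\pi i}\int_{(-\eta)}(f_--f_+)\frac QD\dd w=\sum c_{l,i}\,(\widehat{Q/D})^{(i)}(\lambda_l).
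\]
By linear independence $f_+=f_-$. So $f$ is an exponential polynomial with real exponents and polynomial growth on $\R$. It is therefore a polynomial, which was excluded.
\end{proof}

\begin{lemma}\label{L8}
If \eqref{moments} holds, then $R$ has at most $k-n$ distinct zeros on $\R\setminus\{0\}$. If $n=k$, then $x^{k+1}R(x)$ has one strict sign on all of $\R\setminus\{0\}$.
\end{lemma}

\begin{proof}
Let $x_1,\dots,x_s$ be distinct such zeros. By partial fractions, \eqref{moments} holds for the admissible function $D(w)\prod(w-x_i)$ with $n+s$ in place of $n$. Proposition \ref{P7} gives $n+s\le k$. If $n=k$, it also gives $\Lambda(w^k/D)\ne0$. By Lemma \ref{L5}, $x^{k+1}R(x)$ then has the same nonzero limit at $+\infty$ and at $-\infty$.
\end{proof}

\section{Proof of Theorem \ref{T4}}

\subsection{Preliminaries}
We write $d=\deg P$ and $z=x+iy$, and we drop the subscript $P$ when it is clear. We use the Nevanlinna factorization and Krein's theorem (see \cite{B} and \cite[Section 2]{LS}) through two consequences. First, $\log|E(x+iy)|=\tau y+o(y)$ as $y\to\infty$, uniformly for bounded $x$. Second, if $Y$ is entire of exponential type at most $2\tau$ and $Y|E|^{-2}\in L^1(\R)$, then $Y/E^2$ lies in the Hardy space $H^1(\C^+)$. In particular
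\begin{equation}\label{H1}
\int_\R\frac{Y\phi}{E^2}\dd x=0\ \ \big(\phi\in H^\infty(\C^+)\big),\qquad
\frac{Y(z)}{E(z)^2}=O\Big(\frac1y\Big)\ \text{in }\C^+,\qquad
\frac{Y(iy)}{E(iy)^2}=o\Big(\frac1y\Big),
\end{equation}
the last as $y\to\infty$.

Let $W=E^*/E$. In $\C^+$ we have $|S|\le|W|$, and the Schwarz--Pick lemma gives $1-|W(z)|\ge c\,y/(1+|z|^2)$. From the definitions,
\begin{equation}\label{ident}
AB=\tfrac i4(EP)^2(1-S^2),\qquad B^2=-\tfrac14(EP)^2(1-S)^2,\qquad H=\frac{\kappa(S)}{S}\,\frac{P^*}{PE^2}.
\end{equation}
Hence $H$ is analytic in $\C^+$, and there
\begin{equation}\label{bounds}
|F|\ge\tfrac14|EP|^2(1-|W|)^j,\qquad|H|\le\frac1{|E|^2(1-|W|)},\qquad|FH|\le C|P|^2 .
\end{equation}
It follows that $F^\circ$ is admissible, and that $H$ decays exponentially in vertical strips, uniformly in $P$. Also $FH$ is continuous up to the real axis. The zeros of $F$ are real, simple if $j=1$ and double if $j=2$.

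At real points where $F\ne0$ we have $2\Re H=\sgn F\cdot|E|^{-2}$. At a zero $\xi$ of $F$, the function $H$ has a logarithmic singularity if $j=1$, and a simple pole with residue $\mu(\{\xi\})/2\pi i$ if $j=2$. Cauchy's theorem, with small semicircles above these zeros, gives
\begin{equation}\label{Cauchy}
\int_{x_1}^{x_2}h\dd\sigma=2\Re\Big(\int_{x_1}^{x_1+i\infty}-\int_{x_2}^{x_2+i\infty}\Big)hH\dd z .
\end{equation}
This holds whenever $F(x_1)F(x_2)\ne0$, the function $h$ is analytic on the closed half-strip over $[x_1,x_2]$ and real on its base, and $hH=O(|z|^{-2})$ at infinity. In particular \eqref{defPhi} is independent of $\eta$. The value $\Phi(P)$ is finite unless $j=2$, $F_P(0)=0$ and $f(0)=\infty$, in which case it is $-\infty$.

Put $n_P=2d+1-\iota$. We call $P$ \emph{stationary} if $\Phi(P)$ is finite and \eqref{moments} holds with $D=F_P^\circ$ and $n=n_P$. Note that \eqref{degree} is equivalent to $n_P\le k$. With $R$ and $G$ attached to $D=F^\circ$, we have
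\begin{equation}\label{error}
f-G=F\,R/z^\iota .
\end{equation}
For stationary $P$, the right-hand sides of \eqref{decay} equal $C|F(z)||z|^{-2d-2}$.

The next two subsections prove the following criterion.

\begin{proposition}\label{P9}
If $P$ is stationary and $F(f-G)\ge0$, then \eqref{main} holds for every $K$ as in Theorem \ref{T4}, with equality if and only if $K=G$.
\end{proposition}

\subsection{Integral evaluation}
Take $\eta$ small. By \eqref{decay} and \eqref{bounds}, $GH=O(|z|^{-2})$ in the half-strip $|x|\le\eta$. By \eqref{Cauchy}, the right-hand side of \eqref{defPhi} therefore vanishes when $f$ is replaced by $G$. So we may replace $f$ by $f-G$ in \eqref{defPhi}.

In the quadrants $|x|\ge\eta$, $y\ge0$, the function $(f-G)H$ is continuous and $O(|z|^{-2})$. Hence the two vertical half-lines can be turned onto the real axis. Since $f-G$ vanishes at the atoms of $\mu$, we obtain
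\begin{equation}\label{value}
\Phi(P)=\int_\R(f-G)\sgn F\,|E|^{-2}\dd x=\int_\R|f-G|\,|E|^{-2}\dd x .
\end{equation}

\subsection{Optimality and uniqueness}
Let $K$ be a competitor with finite error, and put $Y=G-K$. For $0<t<1$ the function $\kappa(tS)/W$ is bounded and analytic in $\C^+$. Applying \eqref{H1} to $Y$ and $Y^*$ gives
\begin{equation}\label{orth}
\int_\R Y\cdot2\Re\kappa(tS)\,|E|^{-2}\dd x=0 .
\end{equation}

\subsubsection{The two-sided problem}
Here $|2\Re\kappa|\le1$. Letting $t\to1$ gives, as in \cite{LS}, $\int Y\sgn F\,|E|^{-2}\dd x=0$. With \eqref{value} this yields
\[
\int_\R(f-K)\sgn F\,|E|^{-2}\dd x=\Phi(P),
\]
and \eqref{main} follows. If equality holds, then $F(f-K)\ge0$. So $K$ is real on $\R$, and $Y$ vanishes at the nonzero zeros of $F$.

\subsubsection{The minorant problem}
Here $\Pi_t=1-2\Re\kappa(tS)=(1-t^2)/|1-tS|^2$ is the Poisson kernel evaluated at $e^{2i\varphi}$. So $\Pi_t|E|^{-2}\dd x$ converges weakly to $\mu$ on $[-X,X]$ as $t\to1$, whenever $F(\pm X)\neq0$. From $|1-S|\le2|1-tS|$ and \eqref{ident} we get $F\,\Pi_t|E|^{-2}\le(1-t^2)|P|^2$ on $\R$. For $|x|\ge X\ge1$ we also have $Y\ge G-f\ge-CF|x|^{-2d-2}$. Therefore \eqref{orth} gives
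\[
\int_\R Y|E|^{-2}\dd x=\lim_{t\to1}\int_\R Y\,\Pi_t|E|^{-2}\dd x\ge\int_{-X}^XY\dd\mu .
\]
At every atom $\xi$ of $\mu$, including a possible atom at $0$, we have $Y(\xi)=f(\xi)-K(\xi)\ge0$. With \eqref{value} this proves \eqref{main}.

If equality holds, then $Y$ vanishes at all zeros of $F$. At the nonzero ones $Y'$ vanishes too, because $f-K$ and $f-G$ both have minima there.

\subsubsection{Uniqueness}
Suppose that equality holds in \eqref{main}. In both problems we have shown that $Z=Y/F^\circ$ is real entire, that $F(f-K)\ge0$, and that $\int Y\sgn F\,|E|^{-2}\dd x=0$.

By \eqref{H1}, \eqref{bounds} and symmetry, $|Z(z)|\le C(1+|z|)^5|y|^{-3}$. On the circle $|z|=X$ we have $|z^2-X^2|=2X|y|$. The maximum principle applied to $(z^2-X^2)^3Z(z)$ therefore shows that $Z=O(X^2)$ on $|z|\le X/2$, so $Z$ is a polynomial. The same estimates give $Y(iy)/F(iy)=o(y^{j-1-2d})$. Hence
\[
Y/F=c_0+c_1/z,
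\]
where $c_1=0$ unless $F(0)=0$, and $c_0=0$ unless $j=2$ and $d=0$. Away from the zeros of $F$,
\[
0\le\frac{f-K}F=c_0+\frac{c_1}x+O(x^{-2})\qquad(x\to\pm\infty).
\]
If $c_0=0$, this forces $c_1=0$, and so $K=G$.

Suppose that $c_0\ne0$. Then $j=2$, $P$ is a constant, which we take unimodular, and $B/E\in L^2(\R)$. If $B(0)=0$, we may apply \eqref{H1} to $EB/(Pz)$ with $\phi=1$. The imaginary part gives $\int x^{-1}B^2|E|^{-2}\dd x=0$. So in any case
\[
0=\int_\R Y|E|^{-2}\dd x=c_0\int_\R B^2|E|^{-2}\dd x,
\]
which is impossible. This proves Proposition \ref{P9}.

\subsection{The dual problem}
It remains to find a polynomial to which Proposition \ref{P9} applies. Let $\PP_N=\{P\in\PP:\deg P\le N\}$.

\begin{lemma}\label{L10}
The functional $\Phi$ attains a finite maximum on $\PP_N$.
\end{lemma}

\begin{proof}
Multiplying $P$ by a nonzero real number does not change $\Phi$. So we may take a maximizing sequence $P_l$ that converges to a nonzero polynomial. By Hurwitz's theorem the limit is $qP$, where $P\in\PP_N$ and $q$ is a real polynomial with only real zeros. Then $F_{P_l}\to q^2F_P$, and $S_{P_l}\to S_P$ locally uniformly in $\Im z\ge0$ away from the zeros of $q$.

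Choose $\eta$ with $qF_P\ne0$ at $\pm\eta$. The vertical integrals in \eqref{defPhi} converge, by \eqref{ident} and \eqref{bounds}. The integrals of $f\sgn F_{P_l}\,|E|^{-2}$ over $(-\eta,\eta)$ converge by dominated convergence.

If $j=2$, then $|E|^2\mu_P$ is the measure in the Poisson representation of the positive harmonic function $\Re\{(1+S_P)/(1-S_P)\}$. Hence $\mu_{P_l}\to\mu_P$ weakly on $[-\eta,\eta]$. Since $f$ is lower semicontinuous and bounded below there,
\[
\liminf_{l\to\infty}\int_{-\eta}^\eta f\dd\mu_{P_l}\ge\int_{-\eta}^\eta f\dd\mu_P .
\]
Thus $\limsup\Phi(P_l)\le\Phi(P)$ in both problems. The maximum is finite because $\Phi$ is never $+\infty$, and is finite at constants $P$ with $F_P(0)\ne0$.
\end{proof}

\begin{lemma}[First variation]\label{L11}
Let $P\in\PP$ with $\Phi(P)$ finite, and let $q$ be a real polynomial with only real zeros and $q(0)\ne0$. Let $U$ be a polynomial such that $P_t=qP+tU\in\PP$ for small $t>0$. If $F_P(0)=0$, assume that $U(0)=0$. Put $V=q\,(UP^*-U^*P)/2i$. Then
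\[
\Phi(P_t)=\Phi(P)-\ell_j\,t\,\Lambda\Big(\frac{V}{q^2F_P}\Big)+o(t)\qquad(t\to0+),
\]
where $\ell_1=2$ and $\ell_2=\pi$.
\end{lemma}

\begin{proof}
Index by $t$ the objects attached to $P_t$, so that $F_0=q^2F_P$ and $H_0=H_P$. We have $\partial_tS_t=-2iWV/P_t^2$. Also $\kappa'(s)$ equals $2/(\pi i(1-s^2))$ for $j=1$, and $-1/(1-s)^2$ for $j=2$. Hence \eqref{ident} gives
\begin{equation}\label{dH}
\partial_tH_t=\frac{\ell_j}{2\pi i}\,\frac V{F_t}.
\end{equation}

For small $t\ge0$ the order of vanishing of $F_t$ at the origin does not depend on $t$. By Hurwitz's theorem we can fix $\eta$ so that $F_t$ has no zeros in $0<|z|\le\eta$ for these $t$. On the half-lines $\pm\eta+iy$, $y\geq 0$, we have $|P_t(\pm\eta+iy)|\ge|P_t(\pm\eta)|$. So by \eqref{bounds}, $V/F_t$ decays exponentially there, uniformly in $t$.

We may therefore differentiate the vertical integrals in \eqref{defPhi} at $t=0$. Since $fV/F_0$ is real on the real axis, the result is
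\[
\frac{\ell_j}{2\pi i}\Big(\int_{(\eta)}-\int_{(-\eta)}\Big)\frac{fV}{F_0}\dd w .
\]
The sign of $F_t$ on $(-\eta,\eta)$ does not depend on $t$. So the first term of \eqref{defPhi} is constant and $V/F_0$ is regular at $0$, except when $j=2$ and $F_P(0)=0$. In that case the variable part of the first term is
\[
-f(0)\,\mu_t(\{0\})=-2\pi i\,f(0)\Res_0H_t .
\]
By \eqref{dH}, its derivative at $t=0$ is $-\ell_2f(0)\Res_0(V/F_0)$. The pole is at most simple because $V(0)=0$. Comparison with \eqref{defLambda} completes the proof.
\end{proof}

Take $q=1$ and $\deg U\le d$. Then $P+tU\in\PP$ for small $t$ of either sign. Since $P$ and $P^*$ are coprime, the real linear map $U\mapsto V$ has kernel $\R P$. By counting dimensions, its range consists of all real polynomials of degree at most $2d$. If $V(0)=0$, then $U(0)/P(0)$ is real, and we can arrange $U(0)=0$ by subtracting a real multiple of $P$. Lemma \ref{L11} thus gives the following, whenever $\Phi(P)$ is finite.
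\begin{equation}\label{crit}
\begin{gathered}
P\text{ is stationary if and only if }\ \tfrac{\mathrm d}{\mathrm dt}\Phi(P+tU)\big|_{t=0}=0\\
\text{for all $U$ of degree at most $d$ that are divisible by $z^\iota$.}
\end{gathered}
\end{equation}

\subsection{Inequalities}
Let $N>k/2$, and let $P$ maximize $\Phi$ on $\PP_N$. By \eqref{crit}, $P$ is stationary. Proposition \ref{P7} gives $n_P\le k$, which is \eqref{degree}. In particular $d<N$.

Fix a real $x\ne0$ and consider
\[
P_t(z)=\Big(z-x+\frac{itz}{x}\Big)P(z).
\]
For $t>0$ the new zero $x/(1+it/x)$ lies in the lower half-plane, so $P_t\in\PP_N$ and $\Phi(P_t)\le\Phi(P)$. We apply Lemma \ref{L11} with $q=z-x$ and $U=izP/x$. Then $V=(z/x)(z-x)PP^*$, and we find
\[
\Lambda\Big(\frac{T(w)}{(w-x)F^\circ(w)}\Big)\ge0,\qquad\text{where }\ T(w)=\frac{w^{1-\iota}P(w)P^*(w)}{x}.
\]
The real polynomial $(T(w)-T(x))/(w-x)$ has degree less than $n_P$. By stationarity, the left-hand side therefore equals
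\[
T(x)R(x)=|P(x)|^2R(x)/x^\iota .
\]
In view of \eqref{error}, this proves that $F(x)\{f(x)-G(x)\}\ge0$.

\subsection{Conclusion}
By Proposition \ref{P9}, the minimal error equals $\max_{\PP_N}\Phi$ for every $N>k/2$. So this number is the maximum of $\Phi$ on $\PP$, and \eqref{degree} and part (ii) hold for every maximizer. The maximum is positive, by \eqref{value} and Lemma \ref{L8}.

Two maximizers $P$ and $P_1$ give the same extremal function $G$. By \eqref{error} and Lemma \ref{L8}, $F_P$ and $F_{P_1}$ then have infinitely many common zeros. At these points the rational function $S_P/S_{P_1}$ equals $\pm1$ if $j=1$, and $1$ if $j=2$. It is therefore constant. For $j=1$ the value $-1$ would give $\Phi(P_1)=-\Phi(P)<0$. Hence $S_P=S_{P_1}$, and $P/P_1$ is a real constant. This proves (i).

For (iii), let $n=n_P\le k$. Let $f(x)=\sum_{i=0}^nc_ie^{-(i+1)x}$ for $x>0$ and $f(x)=0$ for $x<0$, and for the moment take $f(0)=f(0-)=0$. Choose real $c_i$, not all zero, so that the $n$ linear conditions \eqref{moments} hold with $D=F_P^\circ$. Then $f\in\cc_n\subset\cc_k$, with $p(\lambda)=\pm\prod_{i=1}^n(\lambda-i)$.

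Since $n+1+\iota$ is even, Lemma \ref{L8} shows that $R(x)/x^\iota$ has one sign. Replacing $f$ by $-f$ if necessary, we get $F(f-G)\ge0$. The value $f(0)$ has been used only if $j=2$ and $F(0)=0$. In that case $f(0+)\ge G(0)=0$, so our choice agrees with the convention of Section 2. By Proposition \ref{P9}, $\Phi(P)$ is the minimal error, and so $P$ is the maximizer. \qed

\section{Proofs of Theorems \ref{T1}, \ref{T2} and \ref{T3}}

\subsection{Preliminaries}
Condition \eqref{nu} makes $\TT$ integrable near the origin. We apply Theorem \ref{T4} to $\TT_\delta$ and $\TO_\delta$ with $E(z)=e^{-ij\pi z/2}$, so that $2\tau=j\pi$. Undoing the dilation divides the errors by $\delta$.

For this $E$ we have
\begin{equation}\label{Abel}
\Phi(P)=\lim_{\epsilon\to0+}\int_\R f(x)e^{-\epsilon|x|}\dd\sigma_P(x).
\end{equation}
To see this, replace $f(z)$ by $f(z)e^{\mp\epsilon z}$ on $\pm\Re z>0$ in \eqref{defPhi}. The result tends to $\Phi(P)$ as $\epsilon\to0+$, by dominated convergence. For fixed $\epsilon$, let $\eta\to\infty$ along a sequence on which $S(\eta)$ and $S(-\eta)$ stay away from $\{1,-1\}$. Since $P^*/P$ has a limit at infinity, such a sequence exists, and $H(\pm\eta+iy)=O(e^{-2\tau y})$ uniformly along it. So the vertical integrals tend to $0$, and \eqref{Abel} follows.

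The function $\int|e^{-\lambda z/\delta}-e^{-\lambda}|\dd\nu(\lambda)$ is $O(1+|z|)$ on $\Re z\ge\eta$, and it is integrable on $(0,\eta)$. By Fubini's theorem, $\langle\cdot\rangle$ therefore commutes with $\Lambda$ and $\Phi$, apart from the terms containing $f(0)$. It is thus enough to compute with exponentials, the case $\lambda=0$ following by continuity.

\subsection{Proof of Theorem \ref{T1}}
Since $\pm\TT_\delta\in\cc_1$, the maximizer is a constant.

For $j=1$, the constants $P$ give $\sgn F_P(x)=\pm\sgn\sin\pi(\alpha-x)$ with $0\le\alpha\le1$. Summing a geometric series,
\[
\int_0^\infty e^{-\lambda x}\sgn\sin\pi(\alpha-x)\dd x=\frac1\lambda-\frac{2e^{-\alpha\lambda}}{\lambda(1+e^{-\lambda})},
\]
so $\Phi(P)=\pm\Psi_1(\alpha)$. As $\Psi_1$ is concave and $\Psi_1(0)=-\Psi_1(1)$, we have $-\Psi_1(\alpha)\le\max\{\Psi_1(0),\Psi_1(1)\}$. Hence $\max\Phi=\Psi_1(\alpha_1)$, which proves (i).

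For $j=2$, the constants $P$ give the counting measures $\mu_P$ of the lattices $\alpha+\Z$. Another geometric series shows that $\Phi(P)=\Psi_2(\alpha)$ if $0<\alpha<1$. For the lattice $\Z$, the values $0$ and $\TT(0+)$ at the origin lead to $\Psi_2(1)$ and $\Psi_2(0)$ respectively, and our convention selects the larger of these two numbers. This proves (ii). For $-\TT_\delta$ we must likewise maximize the strictly convex function $-\Psi_2$ on $[0,1]$, which proves (iii). \qed

\subsection{Proof of Theorem \ref{T2}}
Let $j=1$ and $f=\TO_\delta\in\cc_2$. Replacing $P(z)$ by $P^*(-z)$ replaces $F(x)$ by $-F(-x)$, and $S(z)$ by $\overline{S(-\bar z)}$. Since $f$ is odd, \eqref{Abel} shows that $\Phi$ is unchanged. By uniqueness, the maximizer has $S$ real on the imaginary axis. Its degree is at most $1$, so up to a real factor it is one of
\[
1,\qquad i,\qquad a-iz,\qquad i(a-iz)\qquad(0<a<\infty).
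\]
The factor $i$ only changes the signs of $F$ and $\Phi$.

For $P=a-iz$ we have
\[
2F(z)=(a^2-z^2)\sin\pi z+2az\cos\pi z,\qquad\frac1{F^\circ(iy)}=2\omega_a(y),\qquad n_P=2 .
\]
Since $f$ is odd and $F^\circ$ is even, $\Lambda(w/F^\circ)=0$. For each exponential we may move the line of integration to the imaginary axis, and so
\[
\Lambda(1/F^\circ)=-\frac1{\pi i}\int_{(\eta)}\frac f{F^\circ}\dd w=-\frac4\pi\,J(a)\int_0^\infty\omega_a(y)\dd y .
\]
Thus $P$ is stationary exactly when $J(a)=0$. In that case $n_P=k$, and Lemma \ref{L8} shows that $R(x)/x$ has one sign. By Proposition \ref{P9}, either $P$ or $iP$ is then the maximizer. It follows that $J$ has at most one zero in $(0,\infty)$. If it has none, the maximizer is $1$ or $i$, and $2F=\pm\sin\pi z$.

Fix $\lambda>0$ and apply this conclusion to $\sgn(x)(e^{-\lambda|x|}-c)$ for all $c\in\R$. It shows that the continuous function $a\mapsto\vartheta_a(\lambda)$ is injective. As $a\to0$, the integral $\int\omega_a$ tends to infinity while $\int(1-\cos\lambda y)\,\omega_a(y)\dd y$ stays bounded, so $\vartheta_a(\lambda)\to1$. As $a\to\infty$, the function $a^2\omega_a(y)$ increases to $y/\sinh\pi y$, and
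\[
\int_0^\infty\frac{y\cos\lambda y}{\sinh\pi y}\dd y=\tfrac14\sech^2(\lambda/2).
\]
So $\vartheta_a(\lambda)$ decreases strictly from $1$ to $\sech^2(\lambda/2)$. The stated properties of $J$ follow by monotone convergence. In particular, $J$ has a zero in $(0,\infty)$ exactly when $J(\infty)<0<\TT(0+)$.

Finally, for $P=a-iz$ we have $S(iy)=e^{-\pi y}(a-y)/(a+y)$. For the function $\sgn(x)e^{-\lambda|x|}$ we may let $\eta\to0$ in \eqref{defPhi}, since $|H(x+iy)|\le\artanh e^{-\pi y}$. The jump of this function across the imaginary axis is $2\cos\lambda y$, so the limit is $\chi_a(\lambda)$. The same computation with $P=1$ gives $\chi_\infty(\lambda)$. Hence $\max\Phi=|\langle\chi_a\rangle|$. \qed

\subsection{Proof of Theorem \ref{T3}}
Let $j=2$, $f=\TO_\delta$ and $\beta=\TT(0+)$. By \eqref{degree}, the maximizer is either constant or, up to a real factor,
\[
P=1-(u+iv)z\qquad(u\in\R,\ v>0).
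\]
For the latter polynomials, $B_P=B_{u,v}$ and $\varphi_P'(x)=\pi+v/|P(x)|^2$. Since $f$ is odd, \eqref{Abel} gives $\Phi(P)=\Omega(u,v)$. By \eqref{crit}, $P$ is stationary exactly when $(u,v)$ is a critical point. As in the proof of Theorem \ref{T1}, the maximum of $\Phi$ over the constants is the maximum on $[0,1]$ of $\widetilde\Psi(\alpha)=\Psi_2(\alpha)-\Psi_2(1-\alpha)$. This settles the case in which there is no critical point.

Suppose that $\beta\le0$, so that $f(0)=\beta$. Put $f_1(z)=(f(z)-\beta)/z$. For $x>0$,
\[
-f_1(x)=\int_0^\infty\frac{1-e^{-\lambda x/\delta}}x\dd\nu(\lambda),\qquad-f_1(-x)=-f_1(x)+\frac{2|\beta|}x .
\]
Both are Laplace transforms of nonnegative measures on $[0,\infty)$, so $f_1\in\cc_1$ with $p(\lambda)=-\lambda$. The right-hand side of \eqref{defLambda} vanishes when $f$ is replaced by a constant. Hence $\Lambda(Q/F^\circ)$, computed for $f$, equals $\Lambda(Q/D)$, computed for $f_1$ with $D=B_{u,v}^2/z^2$. By Proposition \ref{P7} this cannot vanish for all $Q$ of degree less than $2$. So there is no critical point.

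Now let $(u,v)$ be a critical point, so that $\beta>0$. Since $n_P=2=k$, Lemma \ref{L8} and \eqref{error} show that $G$ is either a minorant or a majorant of $f$. As $G(0)=-\beta<f(0+)$, it is a minorant. By Proposition \ref{P9}, $P$ is the maximizer. In particular the critical point is unique. The statement about majorants follows by reflection.

It remains to show that critical points occur. Fix $\nu$ and $\delta$, and vary $b$, or equivalently $\beta$. We have $\widetilde\Psi(\alpha)=\beta(2\alpha-1)+\Xi(\alpha)$, where
\[
\Xi(\alpha)=\int_0^\infty\Big\{\frac{\sinh((2\alpha-1)\lambda/2\delta)}{\sinh(\lambda/2\delta)}-(2\alpha-1)\Big\}\dd\nu(\lambda).
\]
The function $\Xi$ is continuous and vanishes at $0$, $\frac12$ and $1$. It is positive on $(0,\frac12)$ and negative on $(\frac12,1)$.

The maximum of $\widetilde\Psi$ on $[0,\frac12]$ exceeds $\widetilde\Psi(1)=\beta$ when $\beta=0$, and is at most $\beta$ when $\beta=\max\Xi$. So the two are equal for some $\beta>0$. For this $\beta$, the lattice $\Z$ and a lattice $\alpha+\Z$ with $0<\alpha<\frac12$ both maximize $\Phi$ among the constants. By the uniqueness in Theorem \ref{T4}, $\max_\PP\Phi>\max\widetilde\Psi$.

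Both sides of this inequality are finite convex functions of $\beta$. For the left side, which is the minimal error, this is seen by taking convex combinations of minorants. They are therefore continuous, and the strict inequality persists on an open interval. There the maximizer has degree $1$, and so $\Omega$ has a critical point. \qed

\end{document}
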